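\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{thmapp}{Theorem \ref{catF4}}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\ecat}{ecat}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Ff}{\mathrm{F}_4}
\newcommand{\Gt}{\mathrm{G}_2}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{On the Lusternik-Schnirelmann category of $\mathrm{F}_4$}
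\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G\hookrightarrow E\to W$ be a principal bundle over a complex
$W=S^k\cup e^l\cup e^{k+l}$. We bound the category of $E$ from above by
means of the Hopf invariants of a few product cells of $E$. We apply this
to $\Gt\hookrightarrow\Ff\to\Ff/\Gt$, and obtain a matching lower bound
from a secondary operation on a projective space of $\Omega\Ff$. The
result is that the exceptional Lie group $\Ff$ has Lusternik-Schnirelmann
category $11$. The best previous lower bound was $8$.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

All spaces are pointed and have the homotopy types of CW complexes. We
write $\cat(X)\le n$ if $X$ is a union of $n+1$ open sets whose inclusions
are null-homotopic. The projective spaces $P^n\Omega X$ filter
$P^\infty\Omega X\simeq X$, and $p_n:P^n\Omega X\to X$ denotes the
inclusion.

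\begin{thm}[Ganea \cite{Ganea67}]\label{ganea}
For a connected space $X$, the map $p_n$ is equivalent to the
$(n+1)$-fold fibrewise join of the path fibration. Its homotopy fibre is
$\Sigma^n(\Omega X)^{\wedge(n+1)}$, and it has a homotopy section exactly
when $\cat(X)\le n$.
\end{thm}

The first of Ganea's problems \cite{Ganea71} asks for the category of
familiar manifolds, and of Lie groups in particular. Among the simply
connected groups, the answer is known for $\mathrm{SU}(n)$ by Singhof
\cite{Singhof}, for $\mathrm{Sp}(3)$ by \cite{FGST,IM}, and for
$\mathrm{Spin}(n)$ with $n\le9$ by the work recorded in \cite{IMN} and by
Iwase and Kono \cite{IK}. The only exceptional group whose category has
been known is $\Gt$, for which it is $4$ (see \cite{IM} and the table in
\cite{IMN}). The next one, $\Ff$, has mod $2$ cup-length $6$. Choi
\cite{Choi} proved $\cat(\Ff)\ge8$, using the module category weight of
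\cite{IK}. The general estimate by dimension and connectivity gives
$\cat(\Ff)\le17$.

Our upper bound grows out of the method of Iwase, Kikuchi and Miyauchi
\cite{IKM}, which has a precursor in \cite{IK}. They cut a principal bundle
over a suspension into products of a cone on the base with the stages of a
cone-decomposition of the fibre. The vanishing of a Hopf invariant then
shows that these products cost less category than expected. The space
$\Ff/\Gt$ is not a suspension. We therefore apply their idea only to a
small subcomplex $Z$ built from such products, and use $Z$ twice in order
to reach the top cell of the base.

For a prime $p$, let $\ecat_p(X)$ be the least $n$ for which the stable
cohomotopy Euler class of $p_n$ vanishes at $p$ (see Section \ref{euler}).
In a range of dimensions, $\cat(X)$ is the largest of these numbers.

Let $G$ be a compact simply connected Lie group, and let
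$G\hookrightarrow E\to W$ be a principal bundle, where
\[
W=\Sigma A\cup e^{k+l},\qquad A=S^{k-1}\cup e^{l-1},\qquad
3\le k<l\le 2k-2 .
\]
Let $\alpha:A\to G$ be the characteristic map over $\Sigma A$. The part of
$E$ over $\Sigma A$ is $G\cup_\psi CA\times G$ with
$\psi(x,g)=\alpha(x)g$ (see \cite[Chapter VII]{Wh}). For a subcomplex
$L\subset G$ containing $1$, put
\begin{equation}\label{defZ}
Z=G\cup_\psi\bigl(CS^{k-1}\times L\ \cup\ CA\times\{1\}\bigr)\subset E .
\end{equation}

\begin{thm}\label{upper}
We have $\ecat_p(E)\le 2m+3$ whenever the following hold.
\begin{enumerate}
\item $L$ is a suspension.
\item The pair $(G,L)$ is $(q-1)$-connected, with $q\ge4$ and
$\dim G\le 2q+2$.
\item The map $Z\to E_{(p)}$ lifts up to homotopy to $P^m\Omega E_{(p)}$.
\end{enumerate}
\end{thm}

The lower bound is a stable statement.

\begin{thm}\label{lower}
For every stable map $S^{52}\to P^{10}\Omega\Ff$, the composite
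$S^{52}\to\Ff$ has even degree.
\end{thm}

Together they settle Ganea's problem for $\Ff$.

\begin{thmapp}
$\cat(\Ff)=11$.
\end{thmapp}

Theorem \ref{lower} starts from the differential and the Steenrod square
that were exploited in \cite{IK} and \cite{Choi}, but it uses a secondary
operation, based on a relation for $\Sq^8\Sq^8$. The general use of
secondary operations on fibrewise joins, as a refinement of the module
weight, is due to Grant \cite{Grant}. The r\^ole of $\Sq^8\Sq^8$ here is
analogous to that of $\nu^2$ for $\mathrm{Sp}(3)$ in \cite{FGST,IM}.

Sections \ref{euler} and \ref{spectral} set up the Euler class and the
cohomology of the projective spaces of $\Omega\Ff$. Section
\ref{secondary} proves Theorem \ref{lower}, and Section \ref{hopf}
computes the Hopf invariants needed for condition (3). Theorem \ref{upper}
is proved in Section \ref{proof} and applied to $\Ff$ in Section
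\ref{application}.

\section{Euler class associated with a subspace}\label{euler}

We use spectra parametrized over a space $X$, as in \cite{CJ,MS}. Smash
products are fibrewise, and $S_X$ is the constant sphere spectrum. For
$f:Y\to X$ put $[Y]=f_!S_Y$. The fibres of $[Y]$ are the unreduced
suspension spectra of the homotopy fibres of $f$, and a map $[Y]\to\cF$ is
the same as a map $S_Y\to f^*\cF$. The cofibre sequence
\[
[Y]\longrightarrow S_X\xrightarrow{\ \ep_Y\ }\cE_Y
\]
defines the stable cohomotopy Euler class $\ep_Y$ of $f$. The following
standard properties will be used throughout.
\begin{enumerate}
\item[(E1)] A map $S_X\to\cF$ is null over $Y$ if and only if it factors
through $\ep_Y$. In particular, $\ep_Y$ is null over any space whose map
to $X$ lifts to $Y$ up to homotopy.
\item[(E2)] The construction commutes with homotopy pullback, and it takes
fibrewise joins to smash products.
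\item[(E3)] If $f$ is $d$-connected, the fibres of $\cE_Y$ are
$d$-connected. If the fibres of $\cF$ are $d$-connected and $\dim X\le d$,
every map $S_X\to\cF$ is null.
\end{enumerate}
Let $\ep=\ep_*$ be the Euler class of the base point. By (E2) and Theorem
\ref{ganea}, the smash power $\ep^{n+1}$ is the Euler class of $p_n$.

\begin{defi}
For a simply connected space $X$, let $\ecat_p(X)$ be the least $n$ such
that $\ep^{n+1}$ becomes null when the fibres of its target are localized
at $p$.
\end{defi}

\begin{lem}\label{ecat}
\begin{enumerate}
\item A $p$-local equivalence of simply connected spaces preserves
$\ecat_p$, and $\ecat_p(X)\le\cat(X_{(p)})$.
\item Let $X$ be a $2$-connected finite complex with $\dim X\le 6n+3$. If
$\ecat_p(X)\le n$ for all $p$, then $\cat(X)\le n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A $p$-local equivalence induces one on loop spaces, so it pulls the
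localized class $\ep^{n+1}$ back to the localized class $\ep^{n+1}$. By
the Atiyah-Hirzebruch spectral sequence, it induces an isomorphism of the
groups containing these classes. For the inequality, apply this to
$X\to X_{(p)}$ and use (E1).

(2) The same spectral sequence shows that the group containing
$\ep^{n+1}$ is finitely generated, and that localizing the fibres
localizes this group. Hence $\ep^{n+1}=0$. An $(r+1)$-connected fibration
over a complex of dimension at most $2r+1$ has a section if its Euler
class vanishes \cite[Section 3]{KW}. This applies to $p_n$ with $r=3n+1$.
\end{proof}

\section{Spectral sequence associated with projective spaces}
\label{spectral}

In Sections \ref{spectral}--\ref{hopf} we put $X=\Ff$ and
$P^n=P^n\Omega X$. Cohomology has coefficients in $\FF_2$, and is reduced
for quotient spaces. We write $\cA^+$ for the augmentation ideal of the
Steenrod algebra $\cA$, and $\Sq(r_1,r_2,\dots)$ for the Milnor basis
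\cite{Milnor}.

We recall from \cite{MT} that
\begin{equation}\label{HF4}
H^*(X)=\FF_2[x_3]/(x_3^4)\otimes\Lambda(x_5,x_{15},x_{23}),
\end{equation}
where $x_3$ is primitive, $x_5=\Sq^2x_3$ and $x_{23}=\Sq^8x_{15}$. Let
$\tau=x_3^3x_5x_{15}x_{23}$ be the top class. Since $X$ is parallelizable,
its top cell splits off stably, and therefore
\begin{equation}\label{topsplit}
\cA^+H^*(X)\ \text{vanishes in degree $52$.}
\end{equation}
By Watanabe \cite{Wa1,Wa2} and Kono and Kozima \cite{KK},
\begin{equation}\label{HOF4}
\begin{gathered}
H_*(\Omega X)=\Lambda(z_2)\otimes\FF_2[z_4,z_{10},z_{14},z_{22}],\\
\Sq^2_*z_4=z_2,\quad \Sq^2_*z_{10}=z_4^2,\quad
\Sq^4_*z_{14}=z_{10},\quad \Sq^8_*z_{22}=z_{14}.
\end{gathered}
\end{equation}

The filtration $\{P^n\}$ gives the multiplicative spectral sequence of
Rothenberg and Steenrod \cite{RS}. Its $E_1$-term is the cobar complex
\[
\cC^n=H^*(P^n/P^{n-1})=\tilde H^*(\Sigma\Omega X)^{\otimes n}.
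\]
We write tensors as words. The differential $d=d_1$ is an $\cA$-linear
derivation for concatenation, and $\cC^n$ lies in degrees congruent to $n$
modulo $2$. A class \emph{has weight at least $n$} if it vanishes on
$P^{n-1}$.

Let $a,b,g,u\in\cC^1$ be dual to $z_2,z_4,z_2z_4,z_4^2$. Let
$v,w,s\in\cC^1$ be the primitive classes detecting $z_{10},z_{14},z_{22}$.
These seven letters have degrees $3,5,7,9,11,15,23$. The cocycles of
$\cC^1$ are spanned by $a,b,v,w,s$, while
\[
dg=ab+ba,\qquad du=bb .
\]
The letters $a,b,g$ are the suspensions of the powers of a class of degree
$2$ whose fourth power is zero. Operations in $\cA^+$ send $u,v,w,s$ to
cocycles. From these facts and \eqref{HOF4}, the total square fixes
$b,g,s$ and satisfies
\begin{equation}\label{squares}
\Sq\,a=a+b,\quad \Sq\,u=u+v,\quad \Sq\,v=v+w,\quad \Sq\,w=w+s .
\end{equation}
Operations of odd degree vanish on $\cC^n$. The operation $\Sq(0,2)$ acts
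on it as the derivation $\Sq^2\Sq^4+\Sq^4\Sq^2$, and $\Sq(0,4)$ acts as
$\Sq^4\Sq^8+\Sq^8\Sq^4$. Both kill $a$ and $b$, and
\begin{equation}\label{milnor}
\Sq(0,2)u=w,\qquad \Sq(0,2)v=0,\qquad \Sq(0,4)v=s .
\end{equation}

By \eqref{HOF4} we have $E_2=\FF_2[a]\otimes\Lambda(b,v,w,s)$. In
particular,
\begin{equation}\label{twob}
\text{a word in $a,b,v,w,s$ with at least two $b$'s is a coboundary.}
\end{equation}
The even differentials vanish by parity. As in \cite{IK,Choi}, comparison
with \eqref{HF4} shows that $a,b,w,s$ represent $x_3,x_5,x_{15},x_{23}$,
and that
\[
d_3v=a^4,\qquad
E_4=E_\infty=\FF_2[a]/(a^4)\otimes\Lambda(b,w,s).
\]

\begin{lem}\label{weights}
\begin{enumerate}
\item The map $H^*(X)\to H^*(P^6)$ is injective, and $\tau|_{P^6}$ is the
image of $a^3bws\in\cC^6$.
\item Every class in $H^*(P^n)$ is the sum of a class from $X$ and a class
of weight at least $n-2$.
\item For $n\ge7$, the kernel of $H^*(X/P^{n-1})\to\cC^n$ has a basis
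represented by the monomials of $\FF_2[a]\otimes\Lambda(b,w,s)$ of lengths
$n+1$ and $n+2$. The degree of such a monomial of length $j$ lies in
$3j+\{0,2,12,14,20,22,32,34\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is read off from $E_\infty$. For (2), a leading term of weight at
most $n-3$ survives $d_3$. It is therefore a permanent cycle, and can be
removed by subtracting a class from $X$. For (3), consider the spectral
sequence of $X/P^{n-1}$. No $d_3$ arrives in weights $n+1$ and $n+2$, so
its $E_4$-term there is $\ker d_3$, which is spanned by the monomials
without $v$. In weights at least $n+3$ its $E_4$-term agrees with that of
$X$, which is zero.
\end{proof}

\section{Secondary operation and projective spaces}\label{secondary}

Milnor's product formula gives
\begin{align*}
\Sq^8\Sq^8&=\Sq(4,4)+\Sq(7,3),\\
\Sq^4\Sq(0,4)&=\Sq(4,4)+\Sq(0,3,1),\\
\Sq^7\Sq(0,3)&=\Sq(7,3)+\Sq(3,2,1),\\
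\bigl(\Sq(3,2)+\Sq(0,3)\bigr)\Sq(0,0,1)&=\Sq(3,2,1)+\Sq(0,3,1).
\end{align*}
The sum of these four lines is a relation $\sum\theta_i\varphi_i=0$, where
\begin{align*}
(\theta_1,\dots,\theta_4)&=\bigl(\Sq^8,\ \Sq^4,\ \Sq^7,\
\Sq(3,2)+\Sq(0,3)\bigr),\\
(\varphi_1,\dots,\varphi_4)&=\bigl(\Sq^8,\ \Sq(0,4),\ \Sq(0,3),\
\Sq(0,0,1)\bigr).
\end{align*}
The $\varphi_i$ have degrees $8,12,9,7$. Let $\Phi$ be a stable secondary
operation associated with this relation. If $y\in H^n(Y)$ is killed by
every $\varphi_i$, then $\Phi(y)\subset H^{n+15}(Y)$ is a coset of a
subgroup of $\cA^+H^*(Y)$, and it is natural for stable maps. We use the
Peterson-Stein formula \cite{PS} in the following form.

\begin{lem}\label{PSlem}
Let $Y'\to Y\to Y''$ be a cofibre sequence with coboundary $\delta$. Let
$y\in H^*(Y)$ be the image of $\tilde y\in H^*(Y'')$, and let
$y_i\in H^*(Y')$ satisfy $\delta y_i=\varphi_i\tilde y$. Then $\Phi(y)$ is
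defined, and one of its elements restricts to $\sum\theta_iy_i$ on $Y'$.
\end{lem}

\begin{proof}
The class $y_i$ provides a null-homotopy of $\varphi_iy$. On $Y'$ this
differs by $y_i$ from the null-homotopy induced by the canonical one of
$y|_{Y'}$. Compute $\Phi(y)$ with these null-homotopies.
\end{proof}

The main calculation takes place in the cobar complex.

\begin{lem}\label{cobar}
There is $\omega\in\cC^{11}$ such that $d\omega=\Sq^8(a^{11}b)$ and
$\Sq^8\omega\in\cA^+\cdot d\,\cC^{10}$.
\end{lem}

\begin{proof}
Let $R_j$ be the span of the words in $a,b,g,u$ having exactly $j$ letters
from $\{g,u\}$. For an indeterminate $t$ of degree $-2$, let
$\sigma_t=\sum t^j\sigma^{(j)}$ be the multiplicative substitution that
sends $a$ to $a+tb$ and fixes $b,g,u,v$. It commutes with $d$, and
$\sigma_r\sigma_t=\sigma_{r+t}$.

First, we show that for each product $c$ of copies of $aa$ and $ab$ there
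are homogeneous elements $\omega_c(t)\in R_1[t]$ and
$\nu_c(r,t)\in R_2[r,t]$ such that
\begin{equation}\label{cocycle}
\sigma_tc+c=d\omega_c(t),\qquad
\sigma_r\omega_c(t)+\omega_c(r)+\omega_c(r+t)=d\nu_c(r,t).
\end{equation}
Take $\omega_{aa}=tg+t^2u$, $\omega_{ab}=tu$ and $\nu_{aa}=\nu_{ab}=0$. If
\eqref{cocycle} holds for $c$ and $c'$, the Leibniz rule shows that it
holds for $cc'$ with
\begin{align*}
\omega_{cc'}(t)&=\omega_c(t)\,c'+\sigma_t(c)\,\omega_{c'}(t),\\
\nu_{cc'}(r,t)&=\nu_c(r,t)\,c'+\sigma_{r+t}(c)\,\nu_{c'}(r,t)
+\sigma_r(\omega_c(t))\,\omega_{c'}(r).
\end{align*}

Now take $c=(aa)^5(ab)$. Let $\omega$ be the coefficient of $t^4$ in
$\omega_c$, and $\nu$ the coefficient of $r^4t^4$ in $\nu_c$. Since
$\binom84$ is even, \eqref{cocycle} gives
\[
d\omega=\sigma^{(4)}c=\Sq^8c,\qquad \sigma^{(4)}\omega=d\nu .
\]
Let $\omega'$ be obtained from $\omega$ by discarding the words that
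contain $g$, and replacing $u$ by $v$ in the others. By \eqref{squares},
\[
\Sq^8\omega=\sigma^{(4)}\omega+\sigma^{(3)}\omega'
=d\nu+\Sq^2\bigl(\sigma^{(2)}\omega'\bigr).
\]
Here we used $\sigma^{(3)}=\sigma^{(1)}\sigma^{(2)}$, and the fact that
$\sigma^{(1)}=\Sq^2$ on words in $a,b,v$. The element
$\sigma^{(2)}\omega'$ is a coboundary by \eqref{twob}. So it remains to
show that each word of $\nu$ is a cocycle modulo $\cA^+\cC^{10}$.

For this we use Wood's $\chi$-trick \cite{Wood}: if $\chi$ is the antipode
of $\cA$, then $\theta x\otimes y\equiv x\otimes\chi(\theta)y$ modulo the
image of $\cA^+$. Permuting the tensor factors of $\cC^{10}$ is
$\cA$-linear, so we may apply this to any set of positions. Write a word
with $j$ letters $b$, up to permutation, as $b^j\otimes y$. Then
\[
b^j\otimes y=\Sq^{2j}(a^j)\otimes y\equiv a^j\otimes\chi(\Sq^{2j})y .
\]
The total operation $\chi(\Sq)$ is multiplicative. By \eqref{squares} it
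fixes $g$, sends $a$ to $a+b$, and sends $u$ to $u+v+w+s$. Thus it raises
the degree of $a$ by $0$ or $2$, and that of $u$ by $0,2,6$ or $14$. The
words of $\nu$ have ten letters and degree $52$, so there are three cases.
\begin{enumerate}
\item $j=7$ and $y=agg$. Then $\chi(\Sq^{14})y=0$.
\item $j=6$ and $y=aagu$. Then $\chi(\Sq^{12})y=0$.
\item $j=5$ and $y=aaauu$. Then $\chi(\Sq^{10})y$ is a sum of words in
$a,b,v,w$ and of terms $y'(wu+uw)$, with $y'$ a word in $a,b$.
\end{enumerate}
In case (3), the words in $a,b,v,w$ give cocycles, in whatever order the
letters stand. The other terms are hit, because
$a^5y'(wu+uw)=\Sq(0,2)(a^5y'uu)$. This proves the lemma.
\end{proof}

The word $a^{11}b$ is a permanent cycle, so it is the restriction of a
class $\tilde c\in H^{38}(X/P^{11})$. Let $\bar c\in H^{38}(X/P^{10})$ be
the image of $\tilde c$.

\begin{prop}\label{Phic}
$\Phi(\bar c)$ is defined and is contained in $\cA^+H^*(X/P^{10})$.
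\end{prop}

\begin{proof}
By Lemma \ref{weights}(3), the restriction $H^*(X/P^{11})\to\cC^{12}$ is
injective in degrees $46,50,47,45$. Hence $\varphi_i\tilde c=0$ for
$i=2,3,4$. Also $\varphi_1\tilde c=\delta\omega$, where $\omega$ is given
by Lemma \ref{cobar} and $\delta$ is the coboundary of
\[
P^{11}/P^{10}\longrightarrow X/P^{10}\longrightarrow X/P^{11}.
\]
By Lemma \ref{PSlem}, some $\zeta\in\Phi(\bar c)$ restricts to
$\Sq^8\omega\in\cC^{11}$.

The coboundary $\partial:\cC^{10}\to H^{*+1}(X/P^{10})$ is $\cA$-linear,
and its composite with the restriction to $\cC^{11}$ is $d$. By Lemma
\ref{cobar}, $\zeta$ is therefore congruent modulo
$\cA^+\partial\,\cC^{10}$ to an element of the kernel of
$H^{53}(X/P^{10})\to\cC^{11}$. By Lemma \ref{weights}(3), this kernel has
just one non-zero element, represented by $a^{11}bw=d_3(a^7bvw)$. By
\eqref{milnor}, that element is
\[
\partial(a^7bvw)=\Sq(0,2)\,\partial(a^7bvu).
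\]
Thus $\zeta$, and with it the whole coset $\Phi(\bar c)$, lies in
$\cA^+H^*(X/P^{10})$.
\end{proof}

The cocycle $a^7bv\in\cC^9$ extends to a class
$\tilde y\in H^{37}(P^{10}/P^8)$. Let $y\in H^{37}(P^{10})$ be its image.

\begin{prop}\label{Phiy}
$\Phi(y)$ is defined and meets $\tau+\cA^+H^*(P^{10})$.
\end{prop}

\begin{proof}
Let $\delta_{10}:H^*(P^{10})\to H^{*+1}(X/P^{10})$ be the coboundary. It
is surjective by Lemma \ref{weights}(1). By parity and Lemma
\ref{weights}(3), $H^{38}(X/P^{10})$ is spanned by $\bar c$. Since
$d_3(a^7bv)=a^{11}b$, we have $\delta_{10}y=\bar c$. As
$\varphi_i\bar c=0$, the class $\varphi_iy$ comes from $X$. It vanishes on
$P^8$, so it is zero by Lemma \ref{weights}(1).

We can therefore choose $y_i\in H^*(P^8)$ with
$\delta y_i=\varphi_i\tilde y$, where $\delta$ is now the coboundary of
the pair $(P^{10},P^8)$. Their degrees are $44,48,45,43$. By Lemma
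\ref{PSlem}, some $\xi\in\Phi(y)$ restricts to $\sum\theta_iy_i$ on $P^8$.
We claim that
\begin{equation}\label{xi6}
\xi|_{P^6}=\tau|_{P^6}.
\end{equation}

By Lemma \ref{weights}(2), each $y_i$ is a class from $X$ plus a class
$y_i'$ of weight at least $6$. The classes from $X$ contribute nothing to
$\sum\theta_iy_i$, by \eqref{topsplit}. In weight $6$, the term $E_2$
vanishes in degrees $43,44,45$, and is spanned by $a^3bvs$ in degree $48$.
Hence $y_1',y_3',y_4'$ vanish on $P^6$.

Suppose that $y_2'$ also vanished on $P^6$. By parity it would come from
$\cC^8$, and $\delta y_2=\delta y_2'$ would restrict to a coboundary in
$\cC^9$. But this restriction is $\Sq(0,4)(a^7bv)=a^7bs$, which is
non-zero in $E_2$. So $y_2'|_{P^6}$ is the image of $a^3bvs$. Finally,
\[
\theta_2(a^3bvs)=a^3bws+\Sq^4(a^3b)\,vs ,
\]
and the last term is a coboundary by \eqref{twob}. This proves
\eqref{xi6}.

By naturality, $\delta_{10}\xi\in\Phi(\bar c)$. Proposition \ref{Phic} and
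the surjectivity of $\delta_{10}$ then give $\xi=\lambda\tau+\xi'$, with
$\lambda\in\FF_2$ and $\xi'\in\cA^+H^*(P^{10})$. By Lemma
\ref{weights}(2), every class on $P^{10}$ agrees on $P^6$ with a class
from $X$. Hence $\xi'|_{P^6}=0$ by \eqref{topsplit}. Now \eqref{xi6} and
Lemma \ref{weights}(1) show that $\lambda=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $f:S^{52}\to P^{10}$ be a stable map. On a sphere $\Phi$ has no
indeterminacy, so $f^*\Phi(y)\subset\Phi(0)=\{0\}$. Also $f^*$ kills
$\cA^+H^*(P^{10})$. Proposition \ref{Phiy} gives $f^*\tau=0$.
\end{proof}

\section{Hopf invariants and product cells}\label{hopf}

In this section $X$ and $P^n$ are localized at $2$. Let
$J=\Sigma^4(\Omega X)^{\wedge5}$ be the fibre of $p_4$. It is
$13$-connected, and $\pi_{14}(J)=\ZZ_{(2)}$. Let $\iota$ generate
$H^{14}(J)$.

\begin{lem}\label{piJ}
We have $\pi_{17}(J)=0$, and $\pi_{22}(J)$ is torsion-free. If
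$\gamma\in\pi_{19}(J)$ is non-zero, then $\Sq(0,2)\iota\ne0$ in
$J\cup_\gamma e^{20}$.
\end{lem}

\begin{proof}
These groups are stable, so we study $Y=\Sigma^{-14}\Sigma^\infty J$. This
spectrum has only even cells. Thus $M=H^*(Y)$ is a module over $H^*(BP)$,
which is $\cA$ with its degrees doubled.

We first estimate a minimal resolution of $M$. Until \eqref{ext} we halve
all degrees and regard $M$ as an $\cA$-module; $[j]$ denotes a shift by
$j$. We have $M=N^{\otimes5}$, where $N$ is $\tilde H^*(\Omega X)$ shifted
to begin in degree $0$. The quotient $V=N/N^{\ge2}$ has basis $a$ and
$b=\Sq^1a$. The submodule $T\subset V^{\otimes3}$ generated by $aaa$ has
basis $\Sq^j(aaa)$, $0\le j\le3$. Since $\Sq^1$ is exact on $T$ and on
$V^{\otimes3}$, we have $V^{\otimes3}/T\cong V[1]\oplus V[1]$. So
$V^{\otimes5}$ is built from $T\otimes V^{\otimes2}$ and two copies of
$V^{\otimes3}[1]$. It follows that $M$ has a filtration whose quotients
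are one copy of $T$ and copies of
\[
T[j]\ \ (j\ge1),\qquad V[j]\ \ (j\ge2),\qquad \FF_2[j]\ \ (j\ge10).
\]
The kernel of $\cA\to T$ begins with the generators $\Sq(0,1)$ and
$\Sq^4$. It has no relation below degree $6$, because
\[
\Sq^1\Sq(0,1)=\Sq^3\Sq^1,\quad \Sq^2\Sq(0,1)=\Sq^5+\Sq^4\Sq^1,\quad
\Sq^1\Sq^4=\Sq^5 .
\]
The kernel of $\cA\to V$ begins with $\Sq^2$ and has no relation below
degree $4$. Therefore
\begin{equation}\label{ext}
\begin{gathered}
\Ext^{1,t}_\cA(M,\FF_2)=0\ \ (t<3),\qquad
\dim\Ext^{1,3}_\cA(M,\FF_2)\le1,\\
\Ext^{2,t}_\cA(M,\FF_2)=0\ \ (t\le5).
\end{gathered}
\end{equation}

We return to the true degrees. Every mod $2$ cohomology class of a
connective spectrum with even cells lifts to $BP$. So a minimal resolution
of $M$ is realized by cofibre sequences
\[
Y\to K_0\to Y_1,\qquad Y_1\to K_1\to Y_2 ,
\]
where $K_0$ and $K_1$ are wedges of even suspensions of $BP$. By
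\eqref{ext}, $Y_1$ is $5$-connected and $Y_2$ is $11$-connected. Moreover,
$H^6(Y_1)\subset H^6(K_0)$ is spanned by $\Sq(0,2)\iota$, which does
vanish on $Y$.

The homotopy of $K_i$ is torsion-free and lies in even degrees. Hence
$\pi_3(Y)$ is a quotient of $\pi_4(Y_1)=0$. The torsion of $\pi_8(Y)$ comes
from $\pi_9(Y_1)$, which is a quotient of $\pi_{10}(Y_2)=0$. Lastly,
$\pi_5(Y)$ is the cokernel of
\[
\pi_6(K_0)\longrightarrow\pi_6(Y_1)=H_6(Y_1;\ZZ_{(2)})=\ZZ_{(2)} .
\]
The Hurewicz image of $v_2\in\pi_6(BP)$ is twice a class on which
$\Sq(0,2)\iota$ is non-zero. So this cokernel has order at most $2$. A
non-zero element $\gamma$ of it comes from a generator of $\pi_6(Y_1)$.
The resulting extension $Y\cup_\gamma e^6\to K_0$ pulls $\Sq(0,2)\iota$
back to the class of the new cell.
\end{proof}

\begin{lem}\label{Q1}
$\Sq(0,2)$ vanishes on $H^{14}(P^4)$.
\end{lem}

\begin{proof}
We use the relative cup products
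\[
H^*(X/P^{i-1})\otimes H^*(X/P^{j-1})\longrightarrow H^*(X/P^{i+j-1})
\]
that give the spectral sequence its multiplication. The group
$H^{15}(X/P^4)$ is generated by the fivefold product of $x_3$. In $H^*(X)$
we have $\Sq(0,1)x_3=x_3^2$, while $\Sq(0,2)x_3=0$ because $H^9(X)$
contains no non-zero primitive. By the Cartan formula, $\Sq(0,2)$ of the
fivefold product is a sum of $\binom52=10$ terms. Each of them is the
image of the sevenfold product of $x_3$, the generator of
$H^{21}(X/P^6)=\FF_2$. So the sum is zero.

For $y\in H^{14}(P^4)$, it follows that $\Sq(0,2)y$ comes from
$H^{20}(X)=\FF_2\,x_5x_{15}$. This group injects into $H^{20}(P^2)$. But
$y|_{P^2}$ is the image of a multiple of $av\in\cC^2$, and
$\Sq(0,2)(av)=0$ by \eqref{milnor}.
\end{proof}

We take $\Gt\subset\mathrm{Spin}(7)\subset\mathrm{Spin}(9)\subset\Ff$. The
restriction in cohomology is onto
$H^*(\Gt)=\FF_2[x_3]/(x_3^4)\otimes\Lambda(x_5)$.

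\begin{prop}\label{lift}
Let $Z=\Gt\cup e^{15}\cup e^{18}\cup e^{20}\cup e^{23}$ be a complex whose
last cell is attached to $\Gt\cup e^{15}$. Then every map $f:Z\to X$
extending the inclusion of $\Gt$ lifts up to homotopy to $P^4$.
\end{prop}

\begin{proof}
A lift exists over $\Gt$, since $\dim\Gt=14$ and $J$ is $13$-connected.
Because $\Omega p_4$ has a section, $\pi_*(J)$ is the kernel of
$\pi_*(P^4)\to\pi_*(X)$. Suppose that a lift $\tilde f$ has been defined
on a subcomplex, and that the next cell $e^n$ is attached by $\beta$. The
obstruction to extending $\tilde f$ is the Hopf invariant
\[
\tilde f\circ\beta\in\pi_{n-1}(J)\subset\pi_{n-1}(P^4)
\]
in the sense of Berstein and Hilton \cite{BH} (compare \cite{IK,IKM}). We
show that it vanishes for each of the four cells.

\emph{The cell $e^{15}$.} Rationally $\Gt$ is $S^3\times S^{11}$, so
$\beta$ has finite order. The group $\pi_{14}(J)$ is torsion-free.

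\emph{The cell $e^{18}$.} Here $\pi_{17}(J)=0$ by Lemma \ref{piJ}.

\emph{The cell $e^{20}$.} Put $Z'=\Gt\cup e^{15}\cup e^{18}$, and let
$\gamma\in\pi_{19}(J)$ be the Hopf invariant. Together, $\tilde f$ and the
inclusion of $J$ extend to a map
\[
h:Y=(Z'\vee J)\cup_{\beta-\gamma}e^{20}\longrightarrow P^4 .
\]
Since $d_3(av)=a^5$, some $y\in H^{14}(P^4)$ restricts to $\iota$ on $J$.
The group $H^{14}(Z')$ is generated by $f^*(x_3^3x_5)$. After adding
$x_3^3x_5$ to $y$ if necessary, we may assume that $\tilde f^*y=0$. Then
$h^*y$ is the pullback of $\iota$ from $Y/Z'\simeq J\cup_\gamma e^{20}$.
The map $H^{20}(Y/Z')\to H^{20}(Y)$ is injective, as $H^{19}(Z')=0$. By
Lemma \ref{Q1} we get $\Sq(0,2)\iota=0$ in $J\cup_\gamma e^{20}$, and so
$\gamma=0$ by Lemma \ref{piJ}.

\emph{The cell $e^{23}$.} Rationally $\Gt\cup e^{15}$ is
$(S^3\times S^{11})\vee S^{15}$. Its homotopy Lie algebra is a free product
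of Lie algebras concentrated in even degrees, so
$\pi_{22}(\Gt\cup e^{15})$ is finite. Thus $\beta$ has finite order, while
$\pi_{22}(J)$ is torsion-free by Lemma \ref{piJ}.
\end{proof}

\section{Proof of Theorem \ref{upper}}\label{proof}

Let $\pi:E\to W$ be the projection and $i:G\to E$ the inclusion of the
fibre, and put $n=k+l$. By condition (3) and (E1), the localized class
$\ep^{m+1}$ of $E$ factors through $\ep_Z$. By condition (1), $\ep^2$ is
null over $L$, so it factors through $\ep_L$. Hence the localized class
$\ep^{2m+4}$ factors through $\ep_Z\wedge\ep_Z\wedge\ep_L$, and the
following proposition proves the theorem.

\begin{prop}\label{join}
Under condition {\rm(2)}, the map
$\ep_Z\wedge\ep_Z\wedge\ep_L:S_E\to\cE_Z\wedge\cE_Z\wedge\cE_L$ is null.
\end{prop}

\begin{proof}
First, we work over $W$. The square of the Euler class $\ep_*$ of $W$ is
null over the suspension $\Sigma A$. So it factors through
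$[W]/[\Sigma A]\simeq\Sigma^n[*]$, by a map corresponding to a stable
homotopy class
\[
\kappa:S^n\longrightarrow\Sigma\Omega W\wedge\Sigma\Omega W .
\]
The map of pairs $(CA,A)\to(W,*)$ induces
$\Sigma A\wedge[*]\to\cE_*$. Its adjoint $j:\Sigma A\to\Sigma\Omega W$ is
the suspension of the canonical map $A\to\Omega W$, and is
$(2k-2)$-connected. Therefore $j\wedge j$ is $(3k-2)$-connected. Since
$n\le3k-2$, the class $\kappa$ lifts along $j\wedge j$. Since $n<2l$, it
lifts further to a class $\kappa':S^n\to K$, where
\[
K=K_1\cup_{K_0}K_2,\qquad K_1=S^k\wedge\Sigma A,\quad
K_2=\Sigma A\wedge S^k,\quad K_0=S^k\wedge S^k .
\]

Second, we pull this back along $\pi$. By (E2), $[*]$ pulls back to
$[G]=i_!S_G$, and $\ep_*$ pulls back to $\ep_G$. The pullback of
$\Sigma A\wedge[*]\to\cE_*$ is the map induced by
$(CA\times G,A\times G)\to(E,G)$. Compose it with $\cE_G\to\cE_Z$, and let
\[
\mu:\Sigma A\wedge S_G\longrightarrow i^*\cE_Z
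\]
be the adjoint of the composite. Then $\ep_Z\wedge\ep_Z\wedge\ep_L$
factors through the map on $\Sigma^n[G]$ that is adjoint to
\[
S^n\wedge S_G\xrightarrow{\ \kappa'\ }K\wedge S_G
\xrightarrow{\ \rho\ }i^*(\cE_Z\wedge\cE_Z\wedge\cE_L),
\]
where $\rho$ is the restriction of $\mu\wedge\mu\wedge i^*\ep_L$. It
suffices to show that $\rho$ is null.

Third, we work over $G$. Let $S_G\to\cD_*\to\cD_L$ be the Euler classes of
$\{1\}\subset L\subset G$. The map $i^*\ep_L$ factors through $\cD_L$. By
\eqref{defZ}, the map $CA\times G\to E$ carries
\[
A\times G\ \cup\ CS^{k-1}\times L\ \cup\ CA\times\{1\}
\]
into $Z$. Hence $\mu$ factors through the cofibre $\cR$ of
\[
S^k\wedge[L]\ \cup_{S^k\wedge[1]}\ \Sigma A\wedge[1]
\longrightarrow\Sigma A\wedge S_G .
\]
Taking cofibres termwise, we identify $\cR$ with the homotopy pushout of
\begin{equation}\label{pushout}
S^k\wedge\cD_L\longleftarrow S^k\wedge\cD_*\longrightarrow
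\Sigma A\wedge\cD_* .
\end{equation}
Thus $\rho$ factors through the natural map
$\rho':K\wedge S_G\to\cR\wedge\cR\wedge\cD_L$. Put
\[
\cU_1=\cD_L\wedge\cD_*\wedge\cD_L,\qquad
\cU_2=\cD_*\wedge\cD_L\wedge\cD_L,\qquad
\cU_0=\cD_L\wedge\cD_L\wedge\cD_L ,
\]
and let $\cU$ be the homotopy pullback of $\cU_1\to\cU_0\leftarrow\cU_2$.
The products of Euler classes define a map $\eta:S_G\to\cU$. The two maps
into the pushout $\cR$ give maps
\[
K_h\wedge\cU_h\longrightarrow\cR\wedge\cR\wedge\cD_L\qquad(h=0,1,2).
\]
For $h=1,2$, the pushout square of \eqref{pushout} identifies the
restriction of the $h$-th map to $K_0\wedge\cU_h$ with the composite
through $K_0\wedge\cU_0$. So the three maps glue to a map
\[
K\wedge\cU=(K_1\wedge\cU)\cup_{K_0\wedge\cU}(K_2\wedge\cU)
\longrightarrow\cR\wedge\cR\wedge\cD_L ,
\]
whose composite with $1\wedge\eta$ is $\rho'$.

Finally, we count dimensions. The fibres of $\cD_*$ are $2$-connected, and
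those of $\cD_L$ are $(q-1)$-connected. Hence the fibres of $\cU_1$ and
$\cU_2$ are $(2q+2)$-connected, and those of $\cU_0$ are
$(3q-1)$-connected. As $q\ge4$, the fibres of $\cU$ are
$(2q+2)$-connected. Since $\dim G\le2q+2$, the map $\eta$ is null by (E3).
Therefore $\rho'$ and $\rho$ are null.
\end{proof}

\section{Application of Theorem \ref{upper}}\label{application}

We begin with the lower bound. There is a stable map $S^{52}\to\Ff$ of
degree one. By Theorem \ref{lower}, $p_{10}$ therefore has no section,
even stably. Hence
\begin{equation}\label{lowerbound}
\cat(\Ff)\ge11 .
\end{equation}

For the upper bound we treat the primes separately.

\emph{The prime $2$.} The restriction $H^*(\Ff;\FF_2)\to H^*(\Gt;\FF_2)$
is onto. By the Leray-Hirsch theorem and \eqref{HF4}, the $2$-local
homology of the simply connected space $\Ff/\Gt$ is free of rank one in
degrees $0,15,23,38$, and is zero otherwise. Attaching cells with the help
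of the $2$-local Hurewicz theorem, we obtain a $2$-local equivalence
\[
W=S^{15}\cup e^{23}\cup e^{38}\longrightarrow\Ff/\Gt .
\]
By Freudenthal's theorem, $S^{15}\cup e^{23}=\Sigma A$ for a complex
$A=S^{14}\cup e^{22}$. Let $E\to W$ be the induced principal
$\Gt$-bundle. Then $E\to\Ff$ is a $2$-local equivalence.

Take $L=\Sigma\mathbb{C}\mathrm{P}^2\subset\mathrm{SU}(3)\subset\Gt$.
Since $\mathrm{SU}(3)=L\cup e^8$ and $\Gt/\mathrm{SU}(3)=S^6$, the pair
$(\Gt,L)$ is $5$-connected. So conditions (1) and (2) of Theorem
\ref{upper} hold with $q=6$, because $\dim\Gt=14$. The complex $Z$ of
\eqref{defZ} is obtained from $\Gt$ by attaching the cells
\[
e^{15},\qquad e^{15}\times e^3,\qquad e^{15}\times e^5,\qquad e^{23},
\]
the last of them to $\Gt\cup e^{15}$. Proposition \ref{lift} gives
condition (3) with $p=2$ and $m=4$. By Theorem \ref{upper} and Lemma
\ref{ecat}(1), we get $\ecat_2(\Ff)\le11$.

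\emph{The prime $3$.} Harper \cite{Harper} proved that
$(\Ff)_{(3)}\simeq B_1\times B_2$, where the factors are simply connected
and
\[
H^*(B_1;\FF_3)=\Lambda(x_3,x_7)\otimes\FF_3[x_8]/(x_8^3),\qquad
H^*(B_2;\FF_3)=\Lambda(x_{11},x_{15}).
\]
Both have $3$-local cohomological dimension $26$. They are $2$-connected
and $10$-connected respectively. Obstruction theory for $p_n$ gives
$\cat(B_1)\le8$ and $\cat(B_2)\le2$. By the product inequality and Lemma
\ref{ecat}(1), we get $\ecat_3(\Ff)\le10$.

\emph{The primes $p\ge5$.} Here
$H^*(\Ff;\FF_p)=\Lambda(x_3,x_{11},x_{15},x_{23})$ by \cite{MT}, so a
generator $S^3\to\Ff$ of $\pi_3$ is $p$-locally $10$-connected. The class
$\ep^2$ is null over $S^3$, and hence $\ep^{10}$ factors through
$\ep_{S^3}^5$. The localized fibres of $\cE_{S^3}^{\wedge5}$ are
$54$-connected. By (E3), we get $\ecat_p(\Ff)\le9$.

Since $52\le6\cdot11+3$, Lemma \ref{ecat}(2) now yields
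\begin{equation}\label{upperbound}
\cat(\Ff)\le11 .
\end{equation}
The inequalities \eqref{lowerbound} and \eqref{upperbound} prove the main
result.

\begin{thm}\label{catF4}
$\cat(\Ff)=11$.
\end{thm}

\begin{cor}
We have $\cat(\Ff\times S^n)=12$ for all $n\ge1$, so $\Ff$ satisfies the
Ganea conjecture. The normalized topological complexity of $\Ff$ is $11$.
\end{cor}

\begin{proof}
By a theorem of Rudyak (see \cite[Section 1]{IMN}),
$\cat(X\times S^n)=\cat(X)+1$ whenever $\cat(X)$ is the least $m$ for
which $p_m$ has a stable section. This holds for $\Ff$ by Theorems
\ref{lower} and \ref{catF4}. The topological complexity of a connected Lie
group equals its category, by Farber \cite{Farber}.
\end{proof}

\end{document}
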